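\documentclass[preprint,prb,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\hK}{\widehat{\mathbf K}}
\newcommand{\head}[1]{\begin{center}\bfseries #1\end{center}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Prelle-Singer method and optimal reduction of order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study systems of ordinary differential equations ${\cal B}\bK=0$, with $\cal B$ a Hamiltonian operator, for which Gordoa, Pickering and Senthilvelan obtained first integrals by the Prelle-Singer (PS) method. We ask whether further integrals can appear once $\bK$ is specified and the system becomes nonlinear. We take $\bK$ to be the scaling term familiar from Painlev\'e hierarchies plus an arbitrary differential polynomial vanishing at the origin, and assume that the system can be solved there for its highest derivatives. For the dispersive water wave, Ito and Korteweg-de Vries (KdV) operators we prove that every algebraic first integral is a function of the known ones, whatever the order and whatever the nonlinear terms. If each equation has order at least three, the same holds for Liouvillian first integrals, and hence for elementary ones. In the KdV case, no algebraic substitution lowers the order any further. Under a condition on the linear terms alone, the results on first integrals extend to any number of components, and we apply them to the Gelfand-Dickey operators. It also follows that the integrals found for unspecified $\bK$ in the three original examples form a complete set. No integrability of the system and no ansatz for the integrating factors is assumed.
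\end{abstract}

\maketitle

\section{Introduction}

Painlev\'e hierarchies are seldom found in their final form. Reduction of an integrable hierarchy usually gives ordinary differential equations (ODEs) whose order is too high, and these must be integrated before a Painlev\'e equation can be recognized in the first member. Many of the equations to be integrated can be written as
\begin{equation}
{\cal B}\bK=0,
\label{bk}
\end{equation}
with $\cal B$ a Hamiltonian operator. Thus a fourth Painlev\'e hierarchy\cite{GJP} comes from the dispersive water wave operator
\begin{equation}
{\cal B}=\frac12\begin{pmatrix}2\partial&\partial u-\partial^2\\ u\partial+\partial^2&v\partial+\partial v\end{pmatrix},
\qquad \partial=\frac{d}{dx},
\label{dww}
\end{equation}
on taking
\begin{equation}
\bK={\mathbf L}_n+\sum_{i=1}^{n-1}b_i{\mathbf L}_i+g\begin{pmatrix}0\\x\end{pmatrix},
\qquad
\begin{pmatrix}0&\partial\\ \partial&0\end{pmatrix}{\mathbf L}_{i+1}={\cal B}{\mathbf L}_i,
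\qquad {\mathbf L}_0=\begin{pmatrix}0\\2\end{pmatrix}.
\label{p4}
\end{equation}
Here the $b_i$ and $g\neq0$ are constants, and the constants of integration in the recursion are zero.

In Ref.~[\onlinecite{GPP}] the order of (\ref{bk}) was reduced by factorizing $\cal B$ under a Miura map. Gordoa, Pickering and Senthilvelan\cite{GPS} used instead the Prelle-Singer (PS) method,\cite{PS,DDMS} which they extended to coupled third order ODEs. Leaving $\bK$ unspecified, they obtained two first integrals for (\ref{dww}), two for an operator of Ito type, and one for the Korteweg-de Vries (KdV) operator. These results do not say whether the reduction is complete. The PS determining equations are solved by ansatz, so a failure to find more solutions proves nothing. Moreover, specifying $\bK$ can create new integrals: the KdV system with $\bK=u$ is $u_{xxx}+6uu_x=0$, which has two.

In the present paper we show that no new integrals are created when $\bK$ contains a scaling term, such as the last term of (\ref{p4}), under a nondegeneracy condition on the highest derivatives. The rest of $\bK$ is arbitrary, so the systems need not be integrable. As an illustration, let $\widehat L(u,u_x,\ldots,u^{(k)})$ be any polynomial with no constant term whose linear part contains $u^{(k)}$. We prove that every Liouvillian first integral of
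\begin{equation}
(\partial^3+4u\partial+2u_x)L=0,\qquad L=\widehat L+gx,\qquad g\neq0,
\label{kdv}
\end{equation}
is a function of $I=LL_{xx}-\frac12L_x^2+2uL^2$. We also prove that no algebraic function of $x,u,u_x,\ldots$, other than a function of $x$ and $I$, satisfies an ODE of order below $k+2$ with coefficients algebraic in $x$ and $I$.

Our approach uses the linearization about a particular solution, in the manner of Ziglin,\cite{Z} Morales-Ruiz and Ramis,\cite{MR} and Ayoul and Zung.\cite{AZ} Christov and Georgiev\cite{CG} used such arguments to exclude complete integrability of certain higher order Painlev\'e equations. The closest work that we know is that of Casale and Weil,\cite{CW} who linearize $y_{xx}=xy+y^nP(x,y)$ to the Airy equation. They obtain irreducibility of these second order equations under a condition on the first nonlinear term. More recently, Duarte and da Mota have described the PS null forms at arbitrary order,\cite{DM1} and have excluded rational null forms for particular second order equations such as $y_{xx}=xy+1$.\cite{DM2} Here we exclude even a single additional integral, for coupled systems of any order and with no condition on the coefficients of the nonlinear terms. This is made possible by keeping the constants of integration as variables. The linearization is then an inhomogeneous matrix Airy system, whose Galois group has open orbits on the level sets even when that of the homogeneous system does not.

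The paper is organized as follows. In Section II we set up the PS method at arbitrary order and state our theorem. In Section III we study the linearized system, and in Section IV we prove the theorem. Section V treats the three operators of Ref.~[\onlinecite{GPS}] and the Gelfand-Dickey operators, and gives examples showing the need for our hypotheses. Section VI contains our conclusions.

\section{PS method for coupled ODEs of arbitrary order}

Let $\bu=(u_1,\ldots,u_\ell)^T$, and let $\cal B$ be an $\ell\times\ell$ matrix differential operator whose coefficients are polynomials in $\bu$ and its derivatives. We write ${\cal B}_0$ for its value at $\bu=0$, and $D$ for the total derivative. We suppose that $\cal B$ has the following two properties, which we check for each of our examples in Section V.

\begin{itemize}
\item[(A1)] There are positive integers $\Delta_i$ and a vector $\mathbf e$, polynomial in $x$ and $\bu$, such that ${\cal B}{\mathbf e}=(x\partial+\Delta)\bu$, where $\Delta={\rm diag}(\Delta_i)$. The $i$th row of ${\cal B}_0$ is divisible by $\partial^{\Delta_i}$.
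\item[(A2)] There are polynomials $I_1,\ldots,I_\ell$ and $R_{ki}$ in $\bu$, $\bK$ and their derivatives such that $DI_k=\sum_iR_{ki}({\cal B}\bK)_i$. The matrix $R$ of integrating factors has $\det R\not\equiv0$ at $\bu=0$, $\bK={\mathbf e}$.
\end{itemize}

Since (\ref{bk}) is linear in $\bK$, we may normalize the nonzero coefficient of the scaling term. We therefore consider
\begin{equation}
{\mathbf F}\equiv{\cal B}\bK=0,\qquad \bK=\hK+{\mathbf e},\qquad \hK=P(\partial)\bu+\cdots.
\label{sys}
\end{equation}
The matrix operator $P$ has constant coefficients. The dots stand for any polynomial in $\bu$ and its derivatives with no terms of degree less than two; its coefficients may be rational in $x$. The system has the solution $\bu=0$, and its linearization there is
\begin{equation}
{\mathbf F}^{\rm lin}\equiv\big(M(\partial)+x\partial+\Delta\big){\mathbf w}=0,\qquad M={\cal B}_0P.
\label{lin}
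\end{equation}

We call (\ref{sys}) \emph{regular} if there are integers $s_i\geq0$ and $t_j$, with $n_i=t_i-s_i\geq2$, such that:
\begin{itemize}
\item[(i)] $F_i$ contains no derivative of $u_j$ of order greater than $t_j-s_i$;
\item[(ii)] the matrix $A$, where $A_{ij}$ is the coefficient of $\partial^{t_j-s_i}$ in $M_{ij}$, is invertible.
\end{itemize}
When all $s_i=0$, this says that the system can be solved near $\bu=0$ for the highest derivatives $u_j^{(n_j)}$. The offsets $s_i$ are those of the Jacobi--Pryce analysis.\cite{Pr} They allow for weighted systems, as follows. Give $u_j^{(k)}$ the weight $\Delta_j+k$, and suppose that all terms of $({\cal B}\hK)_i$ have weight at most $n+\Delta_i$, with $n\geq2$. Then (i) holds with
\begin{equation}
s_i=\max_k\Delta_k-\Delta_i,\qquad t_i=s_i+n.
\label{wt}
\end{equation}

\head{Reduction to a first order system}

Assign the level $k-t_j$ to $u_j^{(k)}$ and the level $k-s_i$ to $D^kF_i$. An equation of level $h$ contains only variables of level at most $h$. In its linear part, the variables of level $h$ have as coefficients a row of $A$. By the implicit function theorem we can therefore solve the equations of level at most zero for all the $u_j^{(t_j)}$ and for $\sum s_i$ lower derivatives. The remaining $\sum n_i$ derivatives form a vector $y$, and near $\bu=0$ the system is equivalent to $y_x=f(x,y)$. Here $f$ is algebraic, lies in $\CC(x)[[y]]$, and vanishes at $y=0$. The linear part of this system is equivalent to (\ref{lin}).

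The linear parts of the $I_k$ are first integrals of (\ref{lin}), and we claim that they are independent. Suppose that a constant combination $\sum\kappa_kI_k^{\rm lin}$ vanishes on all solutions. It is then of the form $\sum T_iF_i^{\rm lin}$ with $T_i\in\CC(x)[\partial]$. The $F_i^{\rm lin}$ are independent over $\CC(x)[\partial]$, since the terms of highest level in a relation would give a relation among the rows of $A$. Hence (A2) gives $\partial\circ T_i=\sum_k\kappa_kR_{ki}|_{\bu=0}$. The right hand side has order zero, so $T_i=0$, and then $\kappa=0$.

We may thus use the quantities $c_k=I_k-I_k|_{\bu=0}$ as $\ell$ of the coordinates. From now on $y=(z,c)$, where $z$ has $N=\sum n_i-\ell$ components, and
\begin{equation}
D=\partial_x+\sum_{j=1}^Nf_j(x,z,c)\,\partial_{z_j}.
\label{vf}
\end{equation}
The $f_j$ are again algebraic, lie in $\CC(x)[[z,c]]$, and vanish at $y=0$. Equation (\ref{vf}) describes the system after its order has been reduced by $\ell$.

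\head{The determining equations}

Let $\Omega$ be the algebraic closure of $\CC(x,y)$, and let $d$ be the exterior derivative in $(x,z)$ with $c$ held fixed. A first integral $J$ is a function of $I_1,\ldots,I_\ell$ precisely when $dJ=0$. The PS method looks for a further integral in the form
\[
dJ=\mu\,\omega,\qquad \omega=\sum_jS_j(dz_j-f_jdx),
\]
where the $S_j$ are the null forms and $\mu$ is an integrating factor. With $\alpha=-d\mu/\mu$, the compatibility conditions are
\begin{equation}
\omega\neq0,\qquad \omega(D)=0,\qquad d\omega=\alpha\wedge\omega,\qquad d\alpha=0.
\label{ps}
\end{equation}
We call a solution $(\omega,\alpha)$ a \emph{PS pair} for $D$. For any $\nu\neq0$, the pair $(\omega/\nu,\alpha-d\nu/\nu)$ is then another.

A function is \emph{Liouvillian} if it lies in a differential field obtained from $\Omega$ in finitely many steps of the following kinds: an algebraic extension, or the adjunction of an element $t$ such that $dt$ or $dt/t$ has coefficients in the preceding field. Elementary functions are Liouvillian.

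To state our result we introduce the linear system
\begin{equation}
\frac{dY}{d\lambda}=Q(\lambda)Y,\qquad Q(\lambda)=\lambda^{-\Delta}M(\lambda)\lambda^{\Delta-1}.
\label{lap}
\end{equation}
By (A1), both $\lambda^{-\Delta}M$ and $Q$ are polynomial. For systems of three or more equations we need one further condition.
\begin{itemize}
\item[(H)] No two irreducible constituents of (\ref{lap}) are gauge equivalent over $\CC(\lambda)$.
\end{itemize}
Condition (H) holds whenever all the $n_i$ are equal, say to $n$, and $A$ has distinct eigenvalues $\beta_i$. Indeed, multiplying $Y_i$ by $\lambda^{s_i+\Delta_i}$ turns $Q$ into $\lambda^{n-1}(A+O(1/\lambda))$. The formal solutions at infinity then have distinct exponential parts $\exp(\beta_i\lambda^n/n+\cdots)$,\cite{vdPS} whereas two equivalent constituents would contribute the same one twice.

\begin{theorem}
Let $\cal B$ satisfy (A1) and (A2), and let the system (\ref{sys}) be regular. If $\ell\geq3$, assume also (H).
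\begin{itemize}
\item[(a)] Every algebraic first integral is a function of $I_1,\ldots,I_\ell$.
\item[(b)] If all $n_i\geq3$, then $D$ has no PS pair with coefficients in $\Omega$, and every Liouvillian first integral is a function of $I_1,\ldots,I_\ell$.
\item[(c)] Suppose that (\ref{lap}) is irreducible, as it always is for $\ell=1$. If $W\in\Omega$ is not algebraic over $\CC(x,c)$, then $W,DW,\ldots,D^{N-1}W$ are algebraically independent over $\CC(x,c)$.
\end{itemize}
\end{theorem}

\section{Galois group of the linearized system}

We first transform (\ref{lin}). Put $\phi=(\partial^{-\Delta}M){\mathbf w}$, so that the $i$th equation reads $(x\partial+\Delta_i)w_i+\partial^{\Delta_i}\phi_i=0$. Suppose that $(x\partial+k+1)p+\partial^{k+1}\phi_i=0$ with $k\geq1$. Then $p^*=-(xp+\partial^k\phi_i)/k$ satisfies
\[
\partial p^*=p,\qquad (x\partial+k)p^*+\partial^k\phi_i=0.
\]
Starting from $p=w_i$ and repeating this step, we obtain $\chi_i$ with $\partial^{\Delta_i-1}\chi_i=w_i$ and $\partial(x\chi_i+\phi_i)=0$. That is,
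\begin{equation}
\big(Q(\partial)+x\big)\chi=\gamma,\qquad \gamma_x=0.
\label{airy}
\end{equation}
Conversely, if $\chi$ solves (\ref{airy}), then ${\mathbf w}=\partial^{\Delta-1}\chi$ solves (\ref{lin}) and the procedure recovers $\chi$. The two systems are therefore equivalent under differential operators with polynomial coefficients. For $\gamma=0$, the Laplace transform of (\ref{airy}) is (\ref{lap}).

Next we bound the solutions. The equations $D^{s_i}F_i^{\rm lin}=0$ express each $w_j^{(t_j)}$ as a constant linear combination of the $w_i^{(k)}$ with $k<t_i$ and of the $xw_i^{(t_i-n_i+1)}$. All solutions are thus entire. If all $n_i\geq3$, then on a disc $|x|\leq\rho$ with $\rho\geq1$ the quantities $\rho^{(t_j-k)/2}w_j^{(k)}$, $k<t_j$, satisfy a first order linear system whose coefficients are $O(\rho^{1/2})$. By Gronwall's inequality,
\begin{equation}
\mbox{if all $n_i\geq3$, every solution of (\ref{lin}) has order of growth at most $3/2$.}
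\label{growth}
\end{equation}

\head{Block triangular form}

Let $\cal M$ be the left module over the Weyl algebra $\CC[x,\partial]$ with generators $\chi_i$ and relations $(Q+x)\chi=0$. It has the $\chi_i$ as a basis over $\CC[\partial]$. It is also finitely generated over $\CC[x]$, being a quotient of the module of (\ref{lin}), which is generated over $\CC[x]$ by the $w_j^{(k)}$ with $k<t_j$.

Every subquotient of $\cal M$ is free over each of these two rings. Indeed its torsion part would be a finite dimensional module over the Weyl algebra, and so is zero. Each subquotient thus represents a first order system with polynomial coefficients. By variation of constants, every solution of a submodule extends to a solution of $\cal M$.

Choose a composition series of $\cal M$, with simple factors ${\cal S}_1,\ldots,{\cal S}_m$, and a $\CC[\partial]$-basis adapted to it. The change of basis is a polynomial matrix $T(\partial)$ with polynomial inverse. It preserves the form of (\ref{airy}), with
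\begin{equation}
Q\mapsto T^{-1}QT-T^{-1}T',\qquad \gamma\mapsto T(0)^{-1}\gamma,
\label{gauge}
\end{equation}
where $T'=dT/d\lambda$. We may therefore assume that $Q$ is block upper triangular, with the diagonal block $Q_i$ defining ${\cal S}_i$. We write $\chi_{[i]}$ and $\gamma_{[i]}$ for the corresponding blocks of $\chi$ and $\gamma$. The $Q_i$ give the irreducible constituents of (\ref{lap}), so (H) implies that the ${\cal S}_i$ are pairwise non-isomorphic.

Let $G$ be the differential Galois group\cite{vdPS} of (\ref{airy}) over $\CC(x)$, with Lie algebra $\mathfrak g$. It is connected, because an algebraic function that is meromorphic on $\CC$ is rational. It acts on the space $\widetilde V$ of all solutions $\chi$, with $\gamma$ arbitrary, and it fixes $\gamma$. Hence $\mathfrak g$ maps $\widetilde V$ into the subspace $V$ on which $\gamma=0$.

Let $V_i$ be the solution space of $(Q_i+x)\chi=0$. Every nonzero submodule of $\CC(x)\otimes{\cal S}_i$ meets ${\cal S}_i$, and so contains it. It follows that the $V_i$ are irreducible $G$-modules, and that $V_i\cong V_k$ only if ${\cal S}_i\cong{\cal S}_k$. They are the composition factors of $V$. We also note that
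\begin{equation}
\mbox{no nonzero entire solution of $(Q_i+x)\chi={\rm const}$ is fixed by $G$.}
\label{norat}
\end{equation}
Such a solution would be rational, hence polynomial, and then $x\chi$ would have higher degree than the other terms.

In particular no $V_i$ is trivial. The $\ell$ independent invariant linear forms $I_k^{\rm lin}$ must therefore vanish on $V$. Consequently $V$ is their common kernel, $\dim V=N$, and $\gamma$ maps $\widetilde V$ onto $\CC^\ell$.

If all $n_i\geq3$, then every $V_i$ has dimension at least two. Otherwise ${\cal S}_i$ would have a generator $\sigma$ with $\partial\sigma=p(x)\sigma$. The polynomial $p$ is not constant, since ${\cal S}_i$ is free over $\CC[\partial]$. The solution $\exp\int p\,dx$ then has order of growth at least two. But it is obtained from a solution of (\ref{lin}) by a differential operator with polynomial coefficients, which contradicts (\ref{growth}).

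\head{Method of finding an open orbit}

Write $G=H\ltimes U$, with $H$ connected and reductive and $U$ the unipotent radical. Let $\mathfrak h$ and $\mathfrak u$ be their Lie algebras. Put ${\mathfrak s}=[{\mathfrak h},{\mathfrak h}]$, and let $\mathfrak p$ be the ideal of $\mathfrak g$ generated by $\mathfrak s$. When $m=1$, the first assertion of the following lemma is a standard property of inhomogeneous equations.\cite{BS}

\begin{lemma}
Suppose that $\ell\leq2$ or that (H) holds. For all $\chi$ in a dense Zariski open subset of $\widetilde V$ we have ${\mathfrak g}\chi=V$, and, if all $n_i\geq3$, also ${\mathfrak p}\chi=V$. If $m=1$, then ${\mathfrak u}V=0$ and ${\mathfrak u}\chi=V$ for every $\chi\notin V$.
\end{lemma}

\noindent\emph{Proof.} By semicontinuity of rank, the first two assertions need only be proved for one $\chi$. The group $U$ acts trivially on each $V_i$, so the $V_i$ are nontrivial irreducible $H$-modules. As an $H$-module, therefore,
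\[
\widetilde V=E\oplus V_1\oplus\cdots\oplus V_m,
\]
where $E$ is the space of $H$-fixed vectors. The map $\gamma:E\to\CC^\ell$ is an isomorphism.

Suppose first that the ${\cal S}_i$ are pairwise non-isomorphic. For $\chi\in E$ the space ${\mathfrak g}\chi$ is an $H$-submodule of $V$, and so is the sum of some of the $V_i$. Fix $i$, and take $\chi\in E$ with $\gamma_{[i]}\neq0$ and all other blocks of $\gamma$ zero. For $k=m,m-1,\ldots,i+1$ in turn, $\chi_{[k]}$ is an $H$-fixed vector of $V_k$, and so vanishes. Hence $(Q_i+x)\chi_{[i]}=\gamma_{[i]}$. By (\ref{norat}) and the connectedness of $G$, the $H$-submodule ${\mathfrak g}\chi_{[i]}$ of $V_i$ is nonzero. It therefore equals $V_i$. Since it is an equivariant image of ${\mathfrak g}\chi$, the summand $V_i$ occurs in ${\mathfrak g}\chi$.

The vectors $\chi\in E$ for which $V_i$ does not occur thus form a proper linear subspace. Any $\chi\in E$ outside these $m$ subspaces has ${\mathfrak g}\chi=V$. If all $n_i\geq3$, then $\dim V_i\geq2$, so that $\mathfrak s$ acts nontrivially on each $V_i$. As ${\mathfrak s}\chi=0$, we obtain
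\[
{\mathfrak p}\chi\supseteq[{\mathfrak s},{\mathfrak g}]\chi={\mathfrak s}V=V.
\]
If $m=1$, the argument gives ${\mathfrak u}\chi={\mathfrak g}\chi=V$ for every nonzero $\chi\in E$. Together with ${\mathfrak u}V=0$, this proves the last assertion.

There remains the case $\ell=m=2$ with ${\cal S}_1\cong{\cal S}_2$. Both factors have rank one over $\CC[\partial]$, so an isomorphism between them is multiplication by a constant. Hence $Q_1=Q_2=q(\partial)$, with $\deg q=\dim V_1$. We remove the off-diagonal entry $Q_{12}$ by (\ref{gauge}), taking $T$ unipotent with $T_{12}'=Q_{12}$. The system is now two copies of the scalar equation $(q(\partial)+x)\chi=\gamma$.

Take $\chi=(\chi_1,\chi_2)$, with $\chi_1$ a nonzero $H$-fixed solution of this equation and $0\neq\chi_2\in V_1$. The case $m=1$ gives ${\mathfrak u}\chi=V_1\oplus0$, while ${\mathfrak h}\chi=0\oplus{\mathfrak h}\chi_2$. If $\dim V_1=1$, then ${\mathfrak h}\chi_2=V_1$ because $V_1$ is nontrivial. Otherwise we use a theorem of Katz (Ref.~[\onlinecite{Katz}], Sec.~4.2): for a polynomial $q$ of degree at least two, the Galois group of $(q(\partial)+x)\chi=0$ contains $SL(V_1)$ or $Sp(V_1)$. Both groups are transitive on nonzero vectors. Hence ${\mathfrak s}\chi=0\oplus V_1$ and $[{\mathfrak s},{\mathfrak u}]\chi=V_1\oplus0$, so that ${\mathfrak p}\chi=V$. \hfill$\square$

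\section{Completeness of the first integrals}

We now prove the theorem. We show that a failure of (a), (b) or (c) would persist in the linearized system, and then that this contradicts Lemma 1.

\head{Method of taking leading terms}

Let $\Sigma$ be an algebraically closed field with commuting derivations $\partial_x,\partial_{z_j}$. The field $\Sigma\{\epsilon\}$ of Puiseux series over $\Sigma$ is also algebraically closed. We extend the derivations to it termwise, by setting $d\epsilon=\epsilon\theta$. Here $\theta=\theta_0+\epsilon\theta_1$ is a closed 1-form, and $\theta_0$ and $\theta_1$ have coefficients in $\Sigma$. We write $o(1)$ for a series containing only positive powers of $\epsilon$.

\begin{lemma}
If a vector field $X=X_0+o(1)$ has a PS pair over $\Sigma\{\epsilon\}$, then $X_0$ has a PS pair over $\Sigma$.
\end{lemma}

\noindent\emph{Proof.} After rescaling the pair by a power of $\epsilon$, we have $\omega=\omega_0+o(1)$ with $\omega_0\neq0$. Then $\omega_0(X_0)=0$ and $d\omega=d\omega_0+o(1)$. If $\alpha=\alpha_0+o(1)$, the constant terms of (\ref{ps}) show that $(\omega_0,\alpha_0)$ is a PS pair.

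Otherwise $\alpha=\epsilon^b(\alpha_0+o(1))$ with $b<0$ and $\alpha_0\neq0$. The leading terms of (\ref{ps}) then give $\alpha_0\wedge\omega_0=0$ and $d\alpha_0=-b\,\theta_0\wedge\alpha_0$. The first of these implies $\alpha_0(X_0)=0$. Since $d\theta_0=0$, we conclude that $(\alpha_0,-b\theta_0)$ is a PS pair. \hfill$\square$

\medskip
Our first use of Lemma 2 gives a form of Singer's theorem.\cite{S,Cas} The idea of proving it with Puiseux series is due to Aziz, Christopher, Pantazi and Walcher.\cite{ACPW} Let $J$ be a Liouvillian first integral with $dJ\neq0$. Then $(dJ,0)$ is a PS pair over the top field of a tower starting at $\Omega$. We may take each step of the tower to be $\Sigma\subset\overline{\Sigma(t)}$, with $\Sigma$ algebraically closed and $t$ transcendental.

If $dt=\beta$ with $\beta$ defined over $\Sigma$, put $\epsilon=1/t$ and $\theta=-\epsilon\beta$. If $dt=t\beta$, put $\epsilon=t$ and $\theta=\beta$. In either case $\overline{\Sigma(t)}$ embeds in $\Sigma\{\epsilon\}$. The embedding respects the derivations, since these extend uniquely to algebraic extensions. Descending the tower by Lemma 2, we obtain a PS pair for $D$ over $\Omega$. To prove (b) it is therefore enough to exclude such a pair.

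Our second use of Puiseux series is for the scaling $y\mapsto\epsilon y$, with $\theta=0$. This substitution makes sense for the power series $f_j$, and it extends to an embedding of $\Omega$ in $\Omega\{\epsilon\}$. With $dz\mapsto\epsilon\,dz$ it commutes with $d$, and it carries $D$ to
\[
D_\epsilon=\partial_x+\sum_j\epsilon^{-1}f_j(x,\epsilon y)\,\partial_{z_j}=D_0+o(1),
\]
where $D_0$ is the vector field of the linearized system. We consider the three parts of the theorem in turn.

\emph{If (a) fails}, some first integral $J\in\Omega$ depends on $z$. Write its image as $\sum J_k\epsilon^k$, and let $J_k$ be the first coefficient that depends on $z$. The coefficient of $\epsilon^k$ in $D_\epsilon J=0$ gives $D_0J_k=0$. So $D_0$ has a first integral in $\Omega$ that depends on $z$.

\emph{If (b) fails}, Lemma 2 gives a PS pair for $D_0$ over $\Omega$.

\emph{If (c) fails}, let $k$ be the transcendence degree of $\CC(x,c,W,DW,\ldots)$ over $\CC(x,c)$, so that $0<k<N$. The forms $d(D^jW)-(D^{j+1}W)dx$ with $0\leq j<k$ are independent and annihilate $D$. Their span is stable under the Lie derivative ${\sf L}_D$. Their exterior product is thus a nonzero decomposable $k$-form $\omega$, with $i_D\omega=0$ and ${\sf L}_D\omega$ proportional to $\omega$. These conditions are homogeneous in $\omega$ and pass to its leading term in $\epsilon$. So there is a nonzero decomposable $k$-form over $\Omega$, again written $\omega$, such that
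\begin{equation}
i_{D_0}\omega=0,\qquad {\sf L}_{D_0}\omega\in\Omega\,\omega.
\label{rel}
\end{equation}
We note that the 1-form of a PS pair for $D_0$ also satisfies (\ref{rel}).

\head{Action of the Galois group}

Let $\Phi(x)$ be a fundamental matrix of the linearized system, and let $\cal P$ be its Picard-Vessiot field. The components of $\eta=\Phi^{-1}y$ are linear coordinates on $\widetilde V$. We choose them in the form $\eta=(a,c)$, so that $V$ is given by $c=0$. Since $D_0\eta=0$, the constants of $D_0$ in $\overline{{\cal P}(y)}=\overline{{\cal P}(\eta)}$ are the algebraic functions of $\eta$.

Each $\xi\in{\mathfrak g}$ defines a derivation $\delta_\xi$ of $\cal P$ over $\CC(x)$, which commutes with $\partial_x$ and satisfies $\delta_\xi\Phi=\Phi\xi$.\cite{vdPS} We extend it to $\overline{{\cal P}(y)}$ by $\delta_\xi y=0$, and to forms by $\delta_\xi dx=\delta_\xi dz=0$. It then commutes with $d$, and it annihilates all functions and forms defined over $\Omega$. On the other hand $\delta_\xi\eta=-\xi\eta$. On forms in the $da_j$ with coefficients algebraic in $\eta$, it therefore acts as $-{\sf L}_\xi$. Here ${\sf L}_\xi$ is the Lie derivative along the linear vector field $\eta\mapsto\xi\eta$, which is tangent to the sets $c={\rm const}$.

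\emph{Proof of (a).} A first integral $J\in\Omega$ of $D_0$ is an algebraic function of $\eta$, and ${\sf L}_\xi J=-\delta_\xi J=0$ for all $\xi\in{\mathfrak g}$. By Lemma 1, $J$ is independent of $a$, and hence of $z$. This is the required contradiction.

For the other two parts, let $\omega$ satisfy (\ref{rel}). It involves only the $da_j$ when written in the basis $dx,da_j$. Let $\nu$ be one of its nonzero coefficients in that basis, and put $\omega'=\omega/\nu$. One coefficient of $\omega'$ equals $1$, so (\ref{rel}) gives ${\sf L}_{D_0}\omega'=0$. The coefficients of $\omega'$ are thus algebraic functions of $\eta$. From $\delta_\xi\omega=0$ we obtain
\begin{equation}
{\sf L}_\xi\omega'=h_\xi\,\omega',\qquad h_\xi=\delta_\xi\nu/\nu,
\label{inv}
\end{equation}
and so $h_\xi$ is also an algebraic function of $\eta$. In what follows we fix a generic value of $c$ and work near a generic point $a$.

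\emph{Proof of (b).} Put $\alpha'=\alpha-d\nu/\nu$. Contracting $d\omega'=\alpha'\wedge\omega'$ with $D_0$ gives $\alpha'(D_0)=0$. As $\alpha'$ is closed, it too is a form in the $da_j$ with coefficients algebraic in $\eta$. From $\delta_\xi\alpha=0$ we obtain ${\sf L}_\xi\alpha'=dh_\xi$. Hence $\kappa_\xi=h_\xi-\alpha'(\xi\eta)$ is constant.

Choose local holomorphic functions $\mu\neq0$ and $J$ of $a$ with $d\mu=-\mu\alpha'$ and $dJ=\mu\omega'$. By (\ref{inv}), ${\sf L}_\xi dJ=\kappa_\xi\,dJ$, so that
\[
{\sf L}_\xi J=\kappa_\xi J+{\rm const}.
\]
Thus $\mathfrak g$ acts by triangular matrices on the span of $1$ and $J$. The semisimple algebra $\mathfrak s$ must act as zero, and so must the ideal $\mathfrak p$ that it generates. Lemma 1 now gives $dJ=0$, which contradicts $\omega'\neq0$.

\emph{Proof of (c).} Here $m=1$, so by Lemma 1 the algebra $\mathfrak u$ acts on the set $c={\rm const}$ by all translations of $a$. For these $\xi$ we have $h_\xi=0$ in (\ref{inv}), because one coefficient of $\omega'$ equals $1$. So $\omega'$ is independent of $a$. Being decomposable, it defines a $k$-dimensional subspace of $V^*$, and by (\ref{inv}) this subspace is $\mathfrak g$-invariant. Since $0<k<N$, this contradicts the irreducibility of $V$. The theorem is proved. \hfill$\square$

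\section{Applications}

In the first three examples $\ell\leq2$, so that (H) is not needed. The integrals in these examples are those of Ref.~[\onlinecite{GPS}], up to constant linear combinations.

\head{Example 1}

Let us take the operator (\ref{dww}), with $\bu=(u,v)^T$ and $\bK=(K,L)^T$. Condition (A1) holds with ${\mathbf e}=(0,2x)^T$ and $\Delta={\rm diag}(1,2)$. The integrals
\[
I_1=2K+uL-L_x,\qquad I_2=LK_x-KL_x+K^2+uKL+vL^2
\]
satisfy $DI_1=2F_1$ and $DI_2=2KF_1+2LF_2$. Hence $\det R=4L$, and (A2) holds. For \emph{every} regular choice of $\hK$, all algebraic first integrals are therefore functions of $I_1$ and $I_2$. If $n_1,n_2\geq3$, so are all Liouvillian first integrals.

One such choice is (\ref{p4}). The components of ${\cal B}{\mathbf L}_n$ have weights $n+2$ and $n+3$, so (\ref{wt}) applies with $n_1=n_2=n+1$. The linear part of ${\cal B}{\mathbf L}_n$ is
\[
2^{-n}\begin{pmatrix}-\partial&2\\0&\partial\end{pmatrix}^{\!n}\bu_x,
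\]
so $A$ is invertible. Part (a) thus holds for all $n\geq1$, and part (b) for all $n\geq2$. They continue to hold after any terms of lower weight that vanish at $\bu=0$, or any nonlinear terms of the same weight, are added to $\bK$.

The theorem also settles the problem in which $\bK$ is left unspecified. Let $J$ be a Liouvillian first integral of (\ref{bk}), valid for arbitrary $u$ and $v$. It depends on $x,K,L,K_x,L_x$ and finitely many derivatives of $u$ and $v$. Take $\hK=(v^{(n)},u^{(n)})^T$ with $n$ large. This choice is regular, with $s_i=0$ and $n_i=n+2$. The arguments of $J$ then form part of a coordinate system for the resulting ODE system. By (b), $J$ is a function of $I_1$ and $I_2$.

\head{Example 2}

Let us next take the operator of Ito type,
\[
{\cal B}=\begin{pmatrix}
\frac14\partial^3+p\partial+\frac12p_x&q\partial+\frac12q_x\\[2pt]
q\partial+\frac12q_x&\frac14\partial^3+p\partial+\frac12p_x
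\end{pmatrix},\qquad \bu=\begin{pmatrix}p\\q\end{pmatrix},
\]
where $p=u_1$ and $q=u_0-1$ in the notation of Ref.~[\onlinecite{GPS}]. Condition (A1) holds with ${\mathbf e}=(2x,0)^T$ and $\Delta={\rm diag}(2,2)$. With $K_\pm=K\pm L$, the integrals
\[
I_\pm=K_\pm K_{\pm,xx}-\tfrac12K_{\pm,x}^2+2(p\pm q)K_\pm^2
\]
satisfy $DI_\pm=4K_\pm(F_1\pm F_2)$, which gives (A2). Parts (a) and (b) therefore apply to every regular choice of $\hK$, the latter when $n_1,n_2\geq3$. Taking $\hK=\partial^n\bu$ with $n$ large shows, as in Example 1, that $I_+$ and $I_-$ are also complete for unspecified $\bK$.

\head{Example 3}

For the KdV operator of (\ref{kdv}) we have ${\mathbf e}=x/2$ and $\Delta=2$. The integral $I$ given in the Introduction satisfies $DI=L\,{\cal B}L$. If $\widehat L$ has order $k$, the equation is regular exactly when the linear part of $\widehat L$ contains $u^{(k)}$. Then $n_1=k+3$ and $N=k+2$, and all three parts of the theorem apply. This proves the assertions made about (\ref{kdv}). Taking $\widehat L=u^{(n)}$ with $n$ large shows that $I$ is also complete for unspecified $L$.

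\head{Example 4}

We now turn to an arbitrary number of components. Put
\[
{\cal L}=\partial^r+\sum_{i=2}^ru_i\partial^{r-i},\qquad {\cal A}=\sum_{j=0}^{r-1}K_j\partial^j.
\]
Working modulo left multiples of $\cal L$, define $F_1,\ldots,F_r$ and an $r\times r$ matrix $\sf A$ by
\[
{\cal L}{\cal A}\equiv-\sum_{i=1}^rF_i\partial^{r-i},\qquad
\partial^k{\cal A}\equiv\sum_{j=0}^{r-1}{\sf A}_{kj}\partial^j\quad(0\leq k<r).
\]
Let $\sf U$ be the companion matrix of $\cal L$. Then $D{\sf A}=[{\sf U},{\sf A}]-{\sf F}$, where $\sf F$ has last row $(F_r,\ldots,F_1)$ and is zero elsewhere. It follows that
\begin{equation}
D\,{\rm tr}\,{\sf A}^k=-k\sum_{i=1}^r({\sf A}^{k-1})_{r-i,r-1}F_i.
\label{tr}
\end{equation}
We fix $K_0$ by requiring ${\rm tr}\,{\sf A}=0$, so that $F_1=0$. The map ${\cal B}:(K_1,\ldots,K_{r-1})\mapsto(F_2,\ldots,F_r)$ is the second Gelfand-Dickey operator, up to an invertible triangular change of the components of $\bK$. The integrals $I_k={\rm tr}\,{\sf A}^k$, $2\leq k\leq r$, come from its familiar matrix formulation.\cite{DS,Di}

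To check (A1) we use the identity
\[
{\cal L}\,x\partial=(x\partial+r){\cal L}-\sum_{i=2}^r(xu_{i,x}+iu_i)\partial^{r-i},
\]
which gives ${\mathbf e}=(x,0,\ldots,0)^T$ and $\Delta_i=i$. At $\bu=0$ we have $F_i=-\sum_j\binom{r}{i+j}\partial^{i+j}K_j$, which has the required divisibility. At $\bu=0$, $\bK={\mathbf e}$, the matrix $\sf A$ is upper bidiagonal with superdiagonal entries $x$. By (\ref{tr}), $R$ is then triangular with diagonal entries $-kx^{k-1}$, so (A2) holds. Thus $I_2,\ldots,I_r$ are complete, in the sense of (a) and (b), for every regular system that satisfies (H). In the Boussinesq case $r=3$, condition (H) is not needed.

For an explicit family, take $k>r$ coprime to $r$, and let $\hK$ be given by the remainder of $({\cal L}^{k/r})_+$ modulo $\cal L$. We may again add terms of lower weight vanishing at $\bu=0$, or nonlinear terms of the same weight. Then (\ref{wt}) applies with $n=k$. Linearizing $[({\cal L}^{k/r})_+,{\cal L}]$ at ${\cal L}=\partial^r$ shows that $A$ is multiplication by $(p+1)^k-p^k$ on $\CC[p]/((p+1)^r-p^r)$. With $\zeta=e^{2\pi i/r}$, its eigenvalues are
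\[
\beta_j=\frac{\zeta^{jk}-1}{(\zeta^j-1)^k}=(2i)^{1-k}\,\frac{\sin(jk\pi/r)}{\sin^k(j\pi/r)},\qquad 1\leq j<r.
\]
These are nonzero, so the system is regular, and (H) holds whenever they are distinct.

They are distinct, for instance, when $r$ is an odd prime and $k$ is even. In that case $\beta_{r-j}=-\beta_j$, and $|\beta_j|\leq j(\pi/2j)^k|\beta_1|<|\beta_1|$ for $2\leq j\leq r/2$. So $\beta_1$ differs from every other $\beta_j$. The Galois group of $\mathbb Q(\zeta)$ permutes the indices $j$ transitively, and hence all the $\beta_j$ differ.

\head{Example 5}

We saw in the Introduction that the scaling term cannot be omitted. We now show that two other hypotheses cannot simply be dropped.

First, part (b) can fail if some $n_i=2$. In Example 1 take
\[
L=2x+v-u,\qquad 2K=v_x-u(v-u).
\]
The system is regular with $(n_1,n_2)=(2,3)$, and $I_1=u_x+2xu-2$. It has the additional Liouvillian first integral
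\[
ue^{x^2}-(I_1+2)\int e^{x^2}dx.
\]

Second, part (a) can fail for $\ell=3$ without (H). Take ${\cal B}=\partial$ acting on vectors with three components, ${\mathbf e}=x\bu$, and $\bK=\bu_{xx}+x\bu$. The integrals in (A2) are the components of $\bK$, and $\det(\bu,\bu_x,\bK)$ is a further polynomial first integral.

\section{Conclusions}

We have shown that the first integrals obtained in Ref.~[\onlinecite{GPS}] for the dispersive water wave, Ito and KdV systems form complete sets. This is so for unspecified $\bK$. It remains so for every regular choice of $\bK$ with a scaling term, whether or not the resulting system is integrable: always for algebraic integrals, and for Liouvillian integrals when each equation has order at least three. In the latter case the PS determining equations of the reduced system have no algebraic solution $(\omega,\alpha)$ at all. In the KdV case the reduced order is the least attainable by any algebraic substitution. Under condition (H), the results on first integrals hold for any number of components.

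Our results concern the family of reduced systems, with the constants of integration as parameters. They do not exclude integrals that exist only for special values of those constants. Choices of $\bK$ that are not regular, and the exact number of integrals when $\ell\geq3$ and (H) fails, also remain to be studied.

\end{document}
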